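\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\jcal}{\mathcal{J}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ai}{\sqrt{-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Logarithmic terms of the Bergman kernel and the Cheng--Yau solution on real ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

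\maketitle

\begin{abstract}
We study the logarithmic singularities of the Bergman kernel and of the Cheng--Yau solution along the boundary of a real ellipsoid in $\cx^n$. Our main result is that, for every $n \ge 2$ and every ellipsoid which is not a complex affine image of the ball, neither leading logarithmic coefficient vanishes on any open subset of the boundary. This proves the Ramadanov conjecture and its strong forms for all real ellipsoids; earlier results required $n=2$ or an ellipsoid close to the ball. \\
We obtain the same conclusion for any real analytic strictly pseudoconvex hypersurface whose complexified Levi form has a fold. The proof reduces both invariants to those of a single cubic model, where their signs can be determined in all dimensions.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Logarithmic terms and the Ramadanov conjecture}

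Let $\Omega \subset \cx^n$, $n \ge 2$, be a bounded strictly pseudoconvex domain with smooth boundary $M$. Defining functions $\rho$ are always taken to be positive on the pseudoconvex side. Two canonical functions on $\Omega$ have a logarithmic singularity along $M$, and we are interested in when it can disappear.

The first is the Bergman kernel $K$, restricted to the diagonal. By Fefferman \cite{f74} (see also \cite{bs}) we have
\begin{equation} \label{bergexp}
K = \varphi \rho^{-n-1} + \psi \log \rho , \qquad \varphi , \psi \in C^{\infty} (\overline{\Omega}) .
\end{equation}
The second is the solution $u>0$, due to Cheng and Yau \cite{cy}, of the Dirichlet problem
\begin{equation} \label{defj}
J[u] := (-1)^n \det \begin{pmatrix} u & u_{\bar{k}} \\ u_j & u_{j \bar{k}} \end{pmatrix} = 1 \ \text{ in } \Omega , \qquad u|_M = 0 ,
\end{equation}
for which $-\log u$ is a potential of the complete K\"ahler--Einstein metric. Fefferman \cite{f76} constructed a smooth defining function $r$ with $J[r] = 1 + O(r^{n+1})$.

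\begin{definition} \label{definv}
The \textbf{Bergman logarithmic coefficient} and the \textbf{obstruction function} of $M$ are
\begin{equation*}
\psi_M := \psi |_M , \qquad \ocal_M := \left. \frac{J[r]-1}{r^{n+1}} \right|_M .
\end{equation*}
They do not depend on the choice of $\rho$ or $r$. We say that $M$ is \textbf{obstruction flat} if $\ocal_M \equiv 0$.
\end{definition}

By Lee and Melrose \cite{lm} (cf.~\cite[\S 1.1]{hmm}) we have
\begin{equation} \label{lmexp}
u = r \left( 1 + \eta_0 r^{n+1} + \eta_1 r^{n+1} \log r \right), \qquad \eta_0 \in C^{\infty} (\overline{\Omega}), \quad \eta_1 \in C^1 (\overline{\Omega}), \quad \eta_1 |_M = \frac{\ocal_M}{n+2} ,
\end{equation}
and Graham \cite{g1} proved that $u$ is smooth up to the boundary precisely when $M$ is obstruction flat. Both logarithmic terms are absent for the ball, which leads to the following.

\begin{conjecture} \label{conjram}
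The boundary $M$ is locally CR equivalent to the sphere under each of the following hypotheses:
\begin{enumerate}
\item $\psi$ vanishes to infinite order along $M$;
\item $\psi_M \equiv 0$;
\item $\ocal_M \equiv 0$.
\end{enumerate}
\end{conjecture}

The first item is the usual form of the conjecture of Ramadanov \cite{ram}. The second is stated as a question by Curry and Ebenfelt \cite[\S 2]{ce1}, and the third is called the strong Ramadanov conjecture in \cite{gkls}.

\begin{remark} \label{remknown}
We recall some of what is known.
\begin{enumerate}
\item When $n=2$, the first item holds by the work of Burns and Graham \cite{g2}, and $\psi_M$ is a constant multiple of $\ocal_M$, so that the last two items coincide. When $n \ge 3$ the two invariants have to be treated separately.
\item There are non-spherical germs of hypersurfaces which are obstruction flat \cite{g1}. Thus one cannot prove $\ocal_M \not\equiv 0$ merely by showing that the Chern--Moser curvature is nonzero.
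\item For domains in complex manifolds other than $\cx^n$, the analogous statements fail when $n \ge 3$ in general; see \cite{ez} for the Bergman kernel and \cite{exx} for the obstruction function.
\end{enumerate}
\end{remark}

\subsection{Real ellipsoids}

A \textbf{real ellipsoid} in $\cx^n$ is the image of the unit ball under a real affine automorphism of $\rl^{2n}$. After a complex affine change of coordinates it becomes (cf.~\cite{w77})
\begin{equation} \label{defell}
E_A = \left\{ z \in \cx^n \ \middle| \ |z|^2 + \mathrm{Re} \sum_{j=1}^n A_j z_j^2 < 1 \right\}, \qquad 1 > A_1 \ge \dots \ge A_n \ge 0 .
\end{equation}
Ellipsoids are a classical test case for Conjecture \ref{conjram}. For a general $A$ no closed formula is available for $K$ or $u$, and there is no continuous symmetry to exploit. Our main result settles this case.

\begin{theorem} \label{mainell}
Let $n \ge 2$, $A \neq 0$, and $M = \partial E_A$. Then neither $\psi_M$ nor $\ocal_M$ vanishes identically on any nonempty open subset of $M$. In particular, all three items of Conjecture \ref{conjram} hold for real ellipsoids in every dimension.
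\end{theorem}

\begin{corollary} \label{corell}
For a real ellipsoid $E \subset \cx^n$, $n \ge 2$, the following are equivalent:
\begin{enumerate}
\item $E$ is the image of the unit ball under a complex affine map;
\item the Bergman kernel of $E$ has no logarithmic term near some boundary point;
\item the Bergman kernel of $E$ is an algebraic function of $(z, \bar{z})$;
\item the Cheng--Yau solution of $E$ is $C^{n+2}$ up to the boundary near some boundary point.
\end{enumerate}
\end{corollary}

\begin{remark} \label{remprev}
The closest earlier results are as follows.
\begin{enumerate}
\item Hirachi \cite{h93} proved the Ramadanov conjecture for ellipsoids with $A$ sufficiently small, by computing the second variation of the Bergman kernel at the ball. He has also announced results for arbitrary small perturbations of the ball when $n \ge 3$ (cf.~\cite[\S 2]{ce1}, \cite[\S 1]{exx}).
\item For $n=2$, Curry and Ebenfelt proved the strong conjecture for ellipsoids close to the ball \cite{ce1}, and then for domains carrying a holomorphic vector field which is approximately tangent to the boundary \cite{ce2}. Gregorovi\v{c}, Kossovskiy, Li, and Shi \cite{gkls} recently treated the real ellipsoids in $\cx^2$, and the case $n=2$ of Theorem \ref{mainell} should be attributed to them.
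\item Algebraicity of the Bergman kernel was studied in \cite{exxalg}, where a characterisation is given in dimension two.
\end{enumerate}
To the best of our knowledge, Theorem \ref{mainell} is new for every $n \ge 3$, for both invariants. We stress that we do not decide Conjecture \ref{conjram} for arbitrary domains.
\end{remark}

\subsection{Folds of the complexified Levi form} \label{introfold}

Both invariants involve derivatives of the defining function whose order grows with $n$, and we do not attempt to evaluate them on the ellipsoid. Instead we continue them analytically to the complexification, and show that they are singular at certain points where the Levi form degenerates.

For a holomorphic function $\rho (z,w)$ on an open subset of $\cx^n \times \cx^n$, we define $J[\rho]$ by (\ref{defj}) with $\partial / \partial w_k$ in place of $\partial / \partial \bar{z}_k$. At a zero of $\rho$, the \textbf{Levi pairing} is the bilinear form $\sum_{j,k} \rho_{z_j w_k} X_j Y_k$ on $\ker \partial_z \rho \times \ker \partial_w \rho$. At such a point $J[\rho] \neq 0$ if and only if $\partial_z \rho \neq 0$, $\partial_w \rho \neq 0$, and the Levi pairing is nondegenerate.

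\begin{definition} \label{deffold}
A zero $p$ of $\rho$ is called a \textbf{fold} if the following conditions hold at $p$:
\begin{enumerate}
\item $\partial_z \rho \neq 0$ and $\partial_w \rho \neq 0$;
\item the Levi pairing has rank $n-2$;
\item $dJ[\rho] (X,0) \neq 0$ and $dJ[\rho] (0,Y) \neq 0$, where $X$ and $Y$ span the left and the right kernel of the Levi pairing.
\end{enumerate}
\end{definition}

\begin{theorem} \label{mainfold}
Let $\rho$ be holomorphic on an open subset of $\cx^n \times \cx^n$, $n \ge 2$, and let $\mcal$ be a connected component of $\{ \rho = 0 , \ d \rho \neq 0 \}$. Let $M \subset \cx^n$ be a strictly pseudoconvex real hypersurface with the real valued defining function $\rho (z , \bar{z})$, such that $(z , \bar{z}) \in \mcal$ for all $z \in M$. If $\mcal$ contains a fold, then neither $\psi_M$ nor $\ocal_M$ vanishes identically on any nonempty open subset of $M$.
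\end{theorem}

Here $M$ need not be compact, since both invariants are local (cf.~Theorem \ref{thmlocal}).

\begin{remark}
The fold may lie far from the real points of $\mcal$, as it does for the ellipsoid. The third condition in Definition \ref{deffold} cannot be omitted. Indeed, the complexification of $|z_1|^4 + |z_2|^2 = 1$ has points satisfying the first two conditions, while the hypersurface is spherical wherever it is strictly pseudoconvex.
\end{remark}

\begin{remark}
The use of the complexification to study ellipsoids and their CR invariants goes back to Webster \cite{w77, w00}. Our reduction to a model is a complexified version of the scaling method (cf.~\cite{pin}).
\end{remark}

\subsection{Organisation of the paper}

In \S \ref{scinv} we recall the locality of $\psi_M$ and $\ocal_M$, and extend them to holomorphic functions of complex jets. \S \ref{scmodel} is devoted to the cubic model: its obstruction function is computed in \S \ref{scmodelobs}, and its Bergman logarithmic coefficient in \S \ref{scmodelberg}. Theorem \ref{mainfold} is proved in \S \ref{scpffold}. In \S \ref{scpfell} we exhibit a fold on each ellipsoid with $A \neq 0$, and deduce Theorem \ref{mainell} and Corollary \ref{corell}.

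\section{Boundary invariants and their complexification} \label{scinv}

\subsection{Locality and the transformation law}

Throughout, $I_M$ stands for either $\psi_M$ or $\ocal_M$. We write $z = (z' , z_n)$, use a dot for the complex bilinear scalar product, and set
\begin{equation*}
\rho_H (z,w) := z_n + w_n - z' \cdot w' .
\end{equation*}
We need the following standard facts.

\begin{theorem} \label{thmlocal}
\emph{(Fefferman \cite{f74, f76, f79}, Graham \cite{g1, g2}; see also \cite{h00})}
\begin{enumerate}
\item $I_M (p)$ depends only on the germ of $M$ at $p$, and so is defined for any strictly pseudoconvex hypersurface in $\cx^n$.
\item If $\Phi$ is a local biholomorphism, then $I_M = |\det \Phi'|^2 \, I_{\Phi (M)} \circ \Phi$.
\item There are an integer $N \ge 2$ and a polynomial $I_0$ on the space of $N$-jets with the following property. If $M$ has a defining function $\rho$ whose $2$-jet at $0$ is that of $\rho_H (z , \bar{z})$, then $I_M(0)$ is the value of $I_0$ at the $N$-jet of $\rho$.
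\end{enumerate}
\end{theorem}

\begin{remark}
The second item says that both invariants have weight $n+1$. The third is usually stated in terms of the coefficients of the Chern--Moser normal form. These are polynomials in the Taylor coefficients of such a $\rho$, and the normalising map can be taken tangent to the identity \cite{cm}.
\end{remark}

We shall also use the localisation theorem of Engli\v{s} \cite{eng}. It states that if $\Omega$ is a pseudoconvex domain, possibly unbounded, and $p$ is a smooth strictly pseudoconvex boundary point, then near $p$ the Bergman kernel of $\Omega$ differs by a function smooth up to the boundary from that of a bounded strictly pseudoconvex domain which agrees with $\Omega$ near $p$. Hence (\ref{bergexp}) holds near $p$, with the same local invariant $\psi_M$.

\subsection{Extension to complex jets}

Let $\jcal$ be the space of $N$-jets at $(0,0) \in \cx^n \times \cx^n$ of holomorphic functions $\rho$ with $\rho (0,0) = 0$ and $J[\rho] (0,0) \neq 0$. Let $\gcal$ be the complex algebraic group of $N$-jets of triples $g = (\Phi , \Psi , \kappa)$, where $\Phi$ and $\Psi$ are germs of biholomorphisms of $(\cx^n , 0)$ and $\kappa (z,w)$ is a nonvanishing germ. We set
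\begin{equation*}
(\rho \cdot g) (z,w) := \kappa (z,w) \, \rho (\Phi (z) , \Psi (w)) , \qquad \chi (g) := \det \Phi' (0) \det \Psi' (0) .
\end{equation*}
Row and column operations in (\ref{defj}) give
\begin{equation} \label{jtrans}
J[\rho \cdot g] = \kappa^{n+1} \det \Phi' \det \Psi' \; J[\rho] \circ (\Phi \times \Psi) \qquad \text{on } \{ \rho \cdot g = 0 \},
\end{equation}
and (\ref{jtrans}) holds everywhere if $\kappa$ is constant. In particular $\gcal$ acts on $\jcal$. It also follows that the notion of a fold is invariant under these transformations, since $J[\rho]$ vanishes at a fold and the vectors $(X,0)$, $(0,Y)$ are tangent to $\{ \rho = 0 \}$.

We call a jet $\rho$ \textbf{real} if $\rho (z, \bar{z})$ is real valued. We call $g$ real if $\Psi (\bar{z}) = \overline{\Phi (z)}$ and $\kappa (z , \bar{z})$ is real valued.

\begin{lemma} \label{lemcx}
There is a holomorphic function $I$ on $\jcal$ such that
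\begin{equation} \label{itrans}
I (\rho \cdot g) = \chi (g) I(\rho) \qquad \text{for all } \rho \in \jcal , \ g \in \gcal ,
\end{equation}
and such that $I(\rho) = I_M (0)$ whenever $\rho (z , \bar{z})$ is a defining function of a strictly pseudoconvex hypersurface $M$.
\end{lemma}

\begin{proof}
Let $\ncal \subset \jcal$ be the affine space of jets whose $2$-jet is that of $\rho_H$. We first show that $\gcal$ acts transitively on the $2$-jets of elements of $\jcal$. Take $\rho (z,0)$ and $\rho (0,w)$ as the coordinates $z_n$ and $w_n$, and normalise the Levi pairing by linear changes of $z'$ and $w'$. The $2$-jet is then
\begin{equation*}
z_n + w_n - z' \cdot w' + z_n \, c \cdot w' + w_n \, c' \cdot z' + c'' z_n w_n .
\end{equation*}
The substitutions $z' \mapsto z' + c z_n$ and $w' \mapsto w' + c' w_n$ remove the terms containing $c$ and $c'$, at the cost of changing $c''$. Multiplying by $1 - c'' w_n$ replaces the last term by $-c'' w_n^2$, which is removed by a change of $w_n$. This proves transitivity. Consequently $\ncal \times \gcal \to \jcal$ is a surjective holomorphic submersion.

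Let $\hcal \subset \gcal$ be the stabiliser of the $2$-jet of $\rho_H$. We claim that $\hcal$ is connected. For $g \in \hcal$, comparing the linear terms and the $z' w'$-terms gives
\begin{equation*}
\Phi' (0) = \begin{pmatrix} P & * \\ 0 & \lambda \end{pmatrix}, \quad \Psi' (0) = \begin{pmatrix} Q & * \\ 0 & \lambda \end{pmatrix}, \quad \kappa (0,0) = \lambda^{-1}, \quad P^T Q = \lambda \, \mathrm{Id} .
\end{equation*}
The homomorphism $g \mapsto (P , \lambda)$ maps $\hcal$ onto $GL(n-1 , \cx) \times \cx^*$, as we see from the block diagonal linear maps. Its kernel is an algebraic subgroup of a unipotent group, and hence is connected. The claim follows.

By Theorem \ref{thmlocal}, the identity
\begin{equation} \label{izero}
I_0 (\rho \cdot g) = \chi (g) I_0 (\rho)
\end{equation}
holds when $\rho \in \ncal$ is real and $g \in \hcal$ is real and close to the identity. Such pairs form a totally real submanifold of maximal dimension in the connected complex manifold $\ncal \times \hcal$, and both sides of (\ref{izero}) are holomorphic. Hence (\ref{izero}) holds on the whole of $\ncal \times \hcal$.

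We may therefore define $I (\rho \cdot g) := \chi (g) I_0 (\rho)$ for $\rho \in \ncal$ and $g \in \gcal$. This function is holomorphic on $\jcal$ and satisfies (\ref{itrans}). Finally, a strictly pseudoconvex real jet can be moved into $\ncal$ by a real $g$ with $\kappa (0,0) > 0$ (cf.~\cite{cm}), so the last assertion follows from Theorem \ref{thmlocal}.
\end{proof}

For a holomorphic function $\rho$ and a point $p$ with $\rho (p) = 0$ and $J[\rho] (p) \neq 0$, we write $I[\rho] (p)$ for the value of $I$ at the jet of $\rho$ translated from $p$ to the origin. Lemma \ref{lemcx} has the following consequences:
\begin{enumerate}
\item $I[\rho]$ is a holomorphic function on $\{ \rho = 0 , \ J[\rho] \neq 0 \}$;
\item $I[\rho](p)$ is continuous in $(\rho , p)$, with respect to locally uniform convergence of $\rho$;
\item the vanishing of $I[\rho](p)$ is unaffected by separate changes of the coordinates $z$ and $w$, and by multiplying $\rho$ by a nonvanishing function.
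\end{enumerate}

\section{Logarithmic terms of the cubic model} \label{scmodel}

\subsection{Background and overview}

In this section we write $x_j := z_j + \bar{z}_j$ and $x = (x' , x_n)$, and consider the convex tube domain
\begin{equation} \label{defmodel}
\Omega_0 := \{ z \in \cx^n \mid x_1 > 0 , \ x_n > f(x') \}, \qquad f(x') := \frac{x_1^3}{3} + \frac{1}{2} \sum_{j=2}^{n-1} x_j^2 .
\end{equation}
The part $M_0 := \{ x_1 > 0 , \ x_n = f(x') \}$ of its boundary is strictly pseudoconvex. We fix a point $p_0 \in M_0$ with $x = (1, 0 , \dots , 0 , 1/3)$, and aim to prove the following.

\begin{proposition} \label{propmodel}
For every $n \ge 2$ we have $\ocal_{M_0} (p_0) < 0$ and $\psi_{M_0} (p_0) > 0$.
\end{proposition}

In both cases the invariant is the coefficient of order $n+1$ in a power series in the reciprocal of a variable $\tau$ dual to $x_n$. The point is that all the contributions to this coefficient have the same sign, so that we never need its exact value.

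For the obstruction function, $\tau$ is the moment map of the translation in $\mathrm{Im} \, z_n$, and we use it as a coordinate as in the momentum construction of Hwang and Singer \cite{hs}. A related ODE method was used in \cite{exx} to prove obstruction flatness of circle bundles over manifolds with constant Ricci eigenvalues. Here the Ricci eigenvalues of the base are not constant, and it is homogeneity which reduces the problem to one variable.

\subsection{Computation of the obstruction function} \label{scmodelobs}

Put $m := n+1$. For a positive function $u$ of $x$ alone, we have
\begin{equation} \label{jtube}
J[u] = u^m \det D^2 F , \qquad F := - \log u ,
\end{equation}
where $D^2$ is the real Hessian in $x$. We describe $F$ through its Legendre transform in $x_n$. For real constants $h_1 , \dots , h_n$ to be chosen below, let
\begin{equation*}
t := \frac{1}{2 \tau x_1^3}, \qquad h(t) := \sum_{k=1}^n h_k t^k ,
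\end{equation*}
\begin{equation*}
G(x' , \tau) := \tau f(x') + \log \tau + 1 + \frac{1}{m} \log (2 x_1) + \sum_{k=1}^n \frac{h_k}{k+1} t^k ,
\end{equation*}
and set $x_n = G_{\tau}$ and $F = G - \tau G_{\tau}$. Explicitly,
\begin{equation*}
x_n - f(x') = \frac{1}{\tau} \left( 1 - \sum_{k=1}^n \frac{k h_k}{k+1} t^k \right), \qquad F = \log \tau + \frac{1}{m} \log (2 x_1) + h(t) .
\end{equation*}
The first equation shows that $(x' , 1/\tau)$ can be used in place of $x$ as smooth coordinates near $p_0$, and that $1 / \tau$ is a defining function of $M_0$. Hence
\begin{equation} \label{defu}
u = e^{-F} = \tau^{-1} (2 x_1)^{-1/m} e^{-h(t)}
\end{equation}
is also a smooth defining function of $M_0$ near $p_0$.

\begin{lemma} \label{lemju}
Writing $E := e^{m h}$, we have $J[u] = U / (E - t E' / m)$, where
\begin{equation*}
U(t) := 1 - \frac{t}{m} + \sum_{k=1}^n \frac{3k (3k+1)}{k+1} h_k t^{k+1} .
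\end{equation*}
\end{lemma}

\begin{proof}
We have $dF = G_{x'} \cdot dx' - \tau \, d x_n$. Comparing the Jacobians of the two maps $(x' , \tau) \mapsto (G_{x'} , - \tau)$ and $(x' , \tau) \mapsto (x' , G_{\tau})$, we get
\begin{equation*}
\det D^2 F = \frac{\det (G_{x_j x_k})_{j,k < n}}{- G_{\tau \tau}} .
\end{equation*}
The matrix in the numerator is diagonal, with $G_{x_j x_j} = \tau$ for $2 \le j \le n-1$. Using $x_1^{-2} = 2 \tau x_1 t$, we find
\begin{equation*}
G_{x_1 x_1} = 2 \tau x_1 U(t) , \qquad - G_{\tau \tau} = \tau^{-2} (1 - t h') .
\end{equation*}
Thus $\det D^2 F = 2 x_1 \tau^m U / (1 - t h')$. The claim follows from (\ref{jtube}), (\ref{defu}), and $(1 - t h') E = E - t E' / m$.
\end{proof}

\begin{proof}[Proof of the first inequality in Proposition \ref{propmodel}]
Write $E = 1 - \sum_{k \ge 1} e_k t^k$, so that
\begin{equation} \label{denom}
E - \frac{t E'}{m} = 1 - \sum_{k \ge 1} \left( 1 - \frac{k}{m} \right) e_k t^k .
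\end{equation}
The series (\ref{denom}) agrees with $U$ up to and including the order $t^n$ if and only if
\begin{equation} \label{rece}
e_1 = \frac{1}{n}, \qquad \left( 1 - \frac{k}{m} \right) e_k = - \frac{3 (k-1)(3k-2)}{k} h_{k-1} \quad (2 \le k \le n) .
\end{equation}
On the other hand, $m h = \log E$ gives
\begin{equation} \label{rech}
- m h_k = e_k + P_k (e_1 , \dots , e_{k-1}) \qquad (1 \le k \le n) ,
\end{equation}
where $P_k$ is a polynomial with nonnegative coefficients. The equations (\ref{rece}) and (\ref{rech}) determine $e_1 , h_1 , \dots , e_n , h_n$ successively, and we choose the $h_k$'s in this way. Since $1 - k/m > 0$ for $k \le n$, induction on $k$ shows
\begin{equation*}
e_k > 0 , \qquad h_k < 0 \qquad (1 \le k \le n).
\end{equation*}

The coefficient of $t^m$ in (\ref{denom}) is zero. Lemma \ref{lemju} therefore gives
\begin{equation*}
J[u] = 1 + \frac{3n (3n+1)}{n+1} h_n t^m + O(t^{m+1}) .
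\end{equation*}
In particular $u$ can be taken as the function $r$ in Definition \ref{definv}. By (\ref{defu}), $t^m / u^m$ equals $2^{-n}$ at $p_0$, and hence
\begin{equation} \label{valobs}
\ocal_{M_0} (p_0) = \frac{3n (3n+1)}{2^n (n+1)} h_n < 0 . \qedhere
\end{equation}
\end{proof}

\subsection{Computation of the Bergman logarithmic coefficient} \label{scmodelberg}

\subsubsection{Reduction to a one-dimensional integral}

By the Plancherel theorem (cf.~\cite{sai}), the Bergman kernel of the tube $\{ z \mid x \in D \}$ over a convex domain $D \subset \rl^n$ is
\begin{equation*}
K = \frac{1}{\pi^n} \int_{\rl^n} \frac{e^{\xi \cdot x}}{L(\xi)} d \xi , \qquad L(\xi) := \int_D e^{\xi \cdot y} dy ,
\end{equation*}
where $1/L(\xi) := 0$ if $L(\xi) = \infty$. For $\Omega_0$, the integral $L(\xi)$ is finite exactly when $\tau := - \xi_n > 0$. Writing $\xi_1 = \tau \eta$, we then have
\begin{equation*}
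L (\xi) = \frac{\Lambda (\tau , \eta)}{\tau} \prod_{j=2}^{n-1} \sqrt{\frac{2 \pi}{\tau}} e^{\xi_j^2 / 2 \tau} , \qquad \Lambda (\tau , \eta) := \int_0^{\infty} e^{\tau (\eta y - y^3/3)} dy .
\end{equation*}
We evaluate $K$ at $x = (1 , 0 , \dots , 0 , 1/3 + \varepsilon)$, $\varepsilon > 0$, and carry out the Gaussian integrals in $\xi_2 , \dots , \xi_{n-1}$. This gives
\begin{equation} \label{klap}
K = \frac{1}{\pi^n} \int_0^{\infty} \tau^{n-1} e^{- \tau \varepsilon} B(\tau) d \tau , \qquad B(\tau) := \tau \int_{\rl} \frac{e^{\tau (\eta - 1/3)}}{\Lambda (\tau , \eta)} d \eta .
\end{equation}
Note that $B$ does not depend on $n$.

To describe its asymptotics, we define numbers $a_k$, $c_k$, and $\mu_j (a)$ by
\begin{equation*}
a_k := \frac{\Gamma (3k + 1/2)}{\sqrt{\pi} \, 9^k (2k)!}, \qquad \left( \sum_{k \ge 0} a_k Z^k \right)^{-1} = 1 - \sum_{k \ge 1} c_k Z^k \quad \text{as formal series},
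\end{equation*}
\begin{equation} \label{defmu}
\mu_j (a) := \text{the coefficient of } v^{2j} \text{ in } (1+v)^a \left( 1 + \frac{2v}{3} \right)^{-j-1/2} \qquad (j \ge 0 , \ a \in \rl).
\end{equation}

\begin{lemma} \label{lemasy}
As $\tau \to \infty$, there is an asymptotic expansion $B(\tau) \sim \frac{2}{\sqrt{\pi}} \sum_{l \ge 0} b_l \tau^{1-l}$, with
\begin{equation} \label{defb}
b_l = \Gamma (l + 1/2) \, \mu_l (3/2) - \sum_{k=1}^l c_k \, \Gamma (l - k + 1/2) \, \mu_{l-k} (3/2 - 3k) .
\end{equation}
\end{lemma}

\begin{proof}
We first discard the range $|\eta - 1| \ge 1/2$. Let $\delta = 1/32$, and suppose that $y-1$ has the sign of $\eta - 1$, with $\delta \le |y-1| \le 2 \delta$. Then
\begin{equation*}
\eta y - \frac{y^3}{3} - \left( \eta - \frac{1}{3} \right) = (\eta - 1)(y-1) - \frac{(y-1)^2 (y+2)}{3} \ge \frac{\delta}{2} |\eta - 1| .
\end{equation*}
The integrand defining $B$ is thus at most $\delta^{-1} e^{- \tau \delta |\eta - 1| / 2}$ on this range, whose contribution is exponentially small.

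On the remaining range we put $\eta = s^2$, with $s>0$, and $y = s(1+v)$. Laplace's method gives
\begin{equation*}
\Lambda (\tau , s^2) = s e^{2 \tau s^3 / 3} \int_{-1}^{\infty} e^{- \tau s^3 (v^2 + v^3/3)} dv \sim \sqrt{\frac{\pi}{\tau s}} \, e^{2 \tau s^3 / 3} \sum_{k \ge 0} \frac{a_k}{(\tau s^3)^k} ,
\end{equation*}
uniformly in $s$. Hence
\begin{equation} \label{bint}
B(\tau) \sim \frac{2 \tau^{3/2}}{\sqrt{\pi}} \int e^{- \tau q(s)} \left( s^{3/2} - \sum_{k \ge 1} c_k \tau^{-k} s^{3/2 - 3k} \right) ds , \qquad q(s) := \frac{(s-1)^2 (2s+1)}{3} ,
\end{equation}
where the integral is over $1/2 \le s^2 \le 3/2$, $s>0$.

Let $\sigma := (s-1) \sqrt{(2s+1)/3}$, so that $q = \sigma^2$. The coefficient of $\sigma^{2j} d \sigma$ in the expansion of $s^a ds$ at $s=1$ is
\begin{equation} \label{mures}
\mathrm{Res}_{s=1} \frac{s^a ds}{\sigma^{2j+1}} = \mu_j (a) .
\end{equation}
Therefore $\int e^{- \tau q} s^a ds \sim \sum_{j \ge 0} \Gamma (j + 1/2) \mu_j (a) \tau^{-j-1/2}$. Substituting this in (\ref{bint}) proves the lemma.
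\end{proof}

\subsubsection{Signs of the coefficients}

\begin{lemma} \label{lemsign}
The following inequalities hold:
\begin{enumerate}
\item $c_k \ge 0$ for all $k \ge 1$;
\item $\mu_j (a) > 0$ for all $j \ge 0$ and $a < 0$;
\item $\mu_j (3/2) < 0$ for all $j \ge 1$.
\end{enumerate}
In particular, $b_l < 0$ for all $l \ge 1$.
\end{lemma}

\begin{proof}
For the first item we use Kaluza's argument \cite{kal}. The ratio
\begin{equation*}
\frac{a_{k+1}}{a_k} = \frac{(6k+1)(6k+5)}{48 (k+1)} = \frac{1}{48} \left( 36 k + \frac{5}{k+1} \right)
\end{equation*}
is increasing in $k$. From $a_0 = 1$ and $a_k = \sum_{j=1}^k c_j a_{k-j}$ for $k \ge 1$, we obtain $c_1 = a_1 > 0$ and
\begin{equation*}
a_k c_{k+1} = \sum_{j=1}^k c_j \left( a_{k+1} a_{k-j} - a_k a_{k+1-j} \right) .
\end{equation*}
Each bracket is nonnegative, so the first item follows by induction.

For the second item, we replace $v$ by $-v$ in (\ref{defmu}). This does not change the coefficient of $v^{2j}$, and makes all the Taylor coefficients of both factors positive.

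For the third item we deform the contour in (\ref{mures}). Consider the curve
\begin{equation*}
C : \quad s(y) = \frac{1 - \cosh y}{2} + \ai \, \frac{\sqrt{3}}{2} \sinh y \qquad (y \in \rl) ,
\end{equation*}
which is a branch of a hyperbola passing through $s=0$. With the principal branches, $s^{3/2}$ and $\sigma$ are holomorphic in the region to the right of $C$ and continuous up to $C$. The only zero of $\sigma$ in the closure of this region is $s=1$.

Writing $s = 1/2 + \cos \theta$, we have $q = (1 + \cos 3 \theta)/6$, and $C$ corresponds to $\theta = 2 \pi /3 - \ai y$. Hence $q = (1 + \cosh 3y)/6 > 0$ on $C$. Since $\sigma < 0$ at $s=0$, we have $\sigma = - \sqrt{q}$ on the whole of $C$.

For $j \ge 1$, the function $s^{3/2} \sigma^{-2j-1}$ is $O(|s|^{-3})$ at infinity. We can thus deform a positively oriented circle around $s=1$ to $C$, traversed downwards. Using the symmetry under complex conjugation, we get
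\begin{equation*}
\mu_j (3/2) = \frac{1}{\pi} \int_0^{\infty} q(s(y))^{-j-1/2} \, \mathrm{Im} \left( s(y)^{3/2} s'(y) \right) dy .
\end{equation*}
For $y>0$, the arguments of $s(y)$ and $s'(y)$ both lie in $(\pi / 2 , 2 \pi / 3)$. The argument of $s^{3/2} s'$ therefore lies in $(5 \pi / 4 , 5 \pi / 3)$, and the integrand is negative. This proves the third item. The last assertion now follows from (\ref{defb}).
\end{proof}

\begin{proof}[Proof of the second inequality in Proposition \ref{propmodel}]
The integrand in (\ref{klap}) is positive and $K$ is finite, so the range $0 < \tau < 1$ contributes $O(1)$ as $\varepsilon \to 0$. On the range $\tau \ge 1$ we insert the expansion of Lemma \ref{lemasy} up to $l = n+1$. The remainder in $\tau^{n-1} B(\tau)$ is $O(\tau^{-2})$, and again contributes $O(1)$. Since $\int_1^{\infty} \tau^{-1} e^{- \tau \varepsilon} d \tau = - \log \varepsilon + O(1)$, we get
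\begin{equation*}
K = \frac{2}{\pi^{n + 1/2}} \left( \sum_{l=0}^n \frac{(n-l)! \, b_l}{\varepsilon^{n+1-l}} - b_{n+1} \log \varepsilon \right) + O(1) .
\end{equation*}
The domain $\Omega_0$ is convex, so (\ref{bergexp}) holds near $p_0$ by the localisation theorem. Comparing the coefficients of $\log \varepsilon$ and applying Lemma \ref{lemsign}, we obtain
\begin{equation} \label{valpsi}
\psi_{M_0} (p_0) = - \frac{2 b_{n+1}}{\pi^{n+1/2}} > 0 . \qedhere
\end{equation}
\end{proof}

\begin{remark}
The two computations are independent, and can be checked against each other when $n=2$. The recursion (\ref{rece})--(\ref{rech}) gives $h_1 = -1/6$ and $h_2 = -25/24$, so $\ocal_{M_0} (p_0) = -175/48$ by (\ref{valobs}). The formula (\ref{defb}) gives $b_3 = -175 \sqrt{\pi} / 64$, so $\psi_{M_0} (p_0) = 175 / (32 \pi^2)$ by (\ref{valpsi}). This agrees with Graham's relation $\psi_M = - (6 / \pi^2) \, \eta_1 |_M$ in dimension two (cf.~\cite{g2}, \cite[\S 2]{ce1}), as $\eta_1 |_M = \ocal_M / 4$.
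\end{remark}

\section{Folds and the proofs of the main results} \label{scpf}

\subsection{Proof of Theorem \ref{mainfold}} \label{scpffold}

We assign the weight $2$ to $z_1$ and $w_1$, the weight $3$ to $z_j$ and $w_j$ for $2 \le j \le n-1$, and the weight $6$ to $z_n$ and $w_n$. For $\epsilon > 0$, let $\delta_{\epsilon}$ be the linear map which multiplies each variable of weight $d$ by $\epsilon^d$, and put
\begin{equation*}
\rho_{\epsilon} := \epsilon^{-6} \rho \circ \delta_{\epsilon} .
\end{equation*}

\begin{lemma} \label{lemnormal}
Suppose that $p$ is a fold of $\rho$. Then there are separate holomorphic changes of the coordinates $z$ and $w$, centred at $p$, after which $\rho_{\epsilon}$ converges locally uniformly on $\cx^n \times \cx^n$, as $\epsilon \to 0$, to
\begin{equation*}
\rho_0 (z,w) := z_n + w_n - f (z' + w') ,
\end{equation*}
where $f$ is as in (\ref{defmodel}).
\end{lemma}

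\begin{proof}
Translate $p$ to the origin. By the first condition in Definition \ref{deffold}, we may take $\rho (z,0)$ and $\rho (0,w)$ as the coordinates $z_n$ and $w_n$. Then every monomial of $\rho - z_n - w_n$ contains both a $z$-variable and a $w$-variable. By the second condition, after linear changes of $z'$ and $w'$ the Levi pairing is $- \sum_{j=2}^{n-1} X_j Y_j$. Its kernels are spanned by $\partial / \partial z_1$ and $\partial / \partial w_1$.

Apart from the monomials $z_j w_k$ with $j,k<n$, the only mixed monomials of weight at most $6$ are $z_1^2 w_1$ and $z_1 w_1^2$. Hence $\rho_{\epsilon}$ converges locally uniformly to
\begin{equation*}
\tilde{\rho} = z_n + w_n - \sum_{j=2}^{n-1} z_j w_j - \alpha z_1^2 w_1 - \beta z_1 w_1^2
\end{equation*}
for some $\alpha , \beta \in \cx$.

We have $\det \delta_{\epsilon} = \epsilon^{6n+4}$ on $\cx^n \times \cx^n$, so (\ref{jtrans}) with constant $\kappa$ gives $J[\rho_{\epsilon}] = \epsilon^{-2} J[\rho] \circ \delta_{\epsilon}$. As $\epsilon \to 0$ the left hand side converges to $J[\tilde{\rho}] = 2 \alpha z_1 + 2 \beta w_1$. It follows that
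\begin{equation*}
\frac{\partial J[\rho]}{\partial z_1} (0) = 2 \alpha , \qquad \frac{\partial J[\rho]}{\partial w_1} (0) = 2 \beta .
\end{equation*}
The third condition in Definition \ref{deffold} thus means $\alpha \beta \neq 0$.

Choose $\lambda$ with $\lambda^3 = \beta / \alpha^2$. Replacing $z_1$ by $\lambda z_1$ and $w_1$ by $w_1 / (\alpha \lambda^2)$, we achieve $\alpha = \beta = 1$. Finally, the substitutions $z_n \mapsto z_n - f(z')$ and $w_n \mapsto w_n - f(w')$ turn $\tilde{\rho}$ into $\rho_0$. These last changes of coordinates commute with $\delta_{\epsilon}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfold}]
Let $I$ be either of the two invariants, and suppose that $I_M$ vanishes on a nonempty open subset of $M$. The function $J[\rho]$ is not identically zero on $\mcal$, since $M$ is strictly pseudoconvex. Hence
\begin{equation*}
\mcal^{\circ} := \mcal \cap \{ J[\rho] \neq 0 \}
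\end{equation*}
is a connected complex manifold. The points $(z , \bar{z})$, $z \in M$, form a totally real submanifold of maximal dimension in $\mcal^{\circ}$. By Lemma \ref{lemcx} and the identity theorem, $I[\rho] \equiv 0$ on $\mcal^{\circ}$.

In particular, $I[\rho]$ vanishes at every zero of $\rho$ near the fold at which $J[\rho] \neq 0$. This property persists in the coordinates of Lemma \ref{lemnormal}, by (\ref{itrans}).

Let $\hat{p}_0 := (p_0 , \bar{p}_0)$. We have $\rho_0 (\hat{p}_0) = 0$, $J[\rho_0] (\hat{p}_0) \neq 0$, and $\partial \rho_0 / \partial z_n = 1$. By the implicit function theorem there are points $p_{\epsilon} \to \hat{p}_0$ with $\rho_{\epsilon} (p_{\epsilon}) = 0$, and we have $J[\rho_{\epsilon}] (p_{\epsilon}) \neq 0$ for small $\epsilon$. The points $\delta_{\epsilon} (p_{\epsilon})$ are zeros of $\rho$ with $J[\rho] \neq 0$, and they converge to the fold. Thus (\ref{itrans}) gives
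\begin{equation*}
I[\rho_{\epsilon}] (p_{\epsilon}) = \epsilon^{6n+4} \, I[\rho] (\delta_{\epsilon} (p_{\epsilon})) = 0
\end{equation*}
for small $\epsilon$. Letting $\epsilon \to 0$, we get $I[\rho_0] (\hat{p}_0) = 0$. But $\rho_0 (z , \bar{z}) = x_n - f(x')$ is a defining function of $M_0$, so $I[\rho_0] (\hat{p}_0) = I_{M_0} (p_0)$. This contradicts Proposition \ref{propmodel}.
\end{proof}

\subsection{Proof of Theorem \ref{mainell} and Corollary \ref{corell}} \label{scpfell}

The complexified defining function of the ellipsoid (\ref{defell}) is
\begin{equation*}
\rho (z,w) = 1 - z \cdot w - \frac{1}{2} \left( z \cdot Az + w \cdot Aw \right), \qquad A = \mathrm{diag} (A_1 , \dots , A_n) .
\end{equation*}
As $0 \le A_j < 1$, the quadratic form $1 - \rho$ on $\cx^{2n}$ is nondegenerate. Hence $\mcal := \{ \rho = 0 \}$ is a smooth connected affine quadric.

\begin{lemma} \label{lemellfold}
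If $A \neq 0$, then $\mcal$ contains a fold.
\end{lemma}

\begin{proof}
We use the linear coordinates
\begin{equation*}
\xi := w + Az = - \partial_z \rho , \qquad \eta := z + Aw = - \partial_w \rho
\end{equation*}
on $\cx^{2n}$. Since $\rho_{z_j w_k} = - \delta_{jk}$, we have $J[\rho] = \rho + \xi \cdot \eta$, and the Levi pairing is $-X \cdot Y$ on $\{ \xi \cdot X = 0 \} \times \{ \eta \cdot Y = 0 \}$.

Consider a point of $\mcal$ at which $\xi \neq 0$, $\eta \neq 0$, and $\xi \cdot \eta = 0$. The Levi pairing has rank $n-2$ there, with the kernels spanned by $X = \eta$ and $Y = \xi$. Moreover,
\begin{equation*}
dJ[\rho] (\eta , 0) = \eta \cdot A \eta , \qquad dJ[\rho] (0 , \xi) = \xi \cdot A \xi .
\end{equation*}
It thus suffices to find a point of $\mcal$ with $\xi \cdot \eta = 0$, $\xi \cdot A \xi \neq 0$, and $\eta \cdot A \eta \neq 0$.

Take $\xi = c (1,1,0, \dots , 0)$ and $\eta = c (-1,1,0, \dots , 0)$ with $c \in \cx^*$. Then $\xi \cdot \eta = 0$ and
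\begin{equation*}
\xi \cdot A \xi = \eta \cdot A \eta = c^2 (A_1 + A_2) \neq 0 ,
\end{equation*}
as $A_1 > 0$. It remains to choose $c$ so that $\rho = 0$. Solving for $z$ and $w$, we have
\begin{equation*}
1 - \rho = \sum_{j=1}^n \frac{2 \xi_j \eta_j - A_j (\xi_j^2 + \eta_j^2)}{2 (1 - A_j^2)} = - c^2 \left( \frac{1}{1 - A_1} - \frac{1}{1 + A_2} \right) .
\end{equation*}
The expression in the last bracket is positive, so a suitable purely imaginary $c$ makes the right hand side equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainell}]
The first assertion follows from Lemma \ref{lemellfold} and Theorem \ref{mainfold}. Each hypothesis in Conjecture \ref{conjram} implies $\psi_M \equiv 0$ or $\ocal_M \equiv 0$. For an ellipsoid this forces $A=0$, in which case $M$ is the sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corell}]
All four conditions are invariant under complex affine maps, so we may assume $E = E_A$. If $A=0$, then $K = n! \, \pi^{-n} (1 - |z|^2)^{-n-1}$ and $u = 1 - |z|^2$, and all four conditions hold. Suppose that $A \neq 0$. By Theorem \ref{mainell}, $\psi_M$ and $\ocal_M$ are both nonzero on a dense open subset $M'$ of $M = \partial E$. In particular the second condition fails.

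Consider a real line which meets $M$ transversally at a point of $M'$, and let $\varepsilon > 0$ be an affine parameter on it which vanishes at that point and increases into $E$. By (\ref{bergexp}), the restriction of $K$ is the sum of a polynomial in $1 / \varepsilon$, a nonzero multiple of $\log \varepsilon$, and a bounded function. If $K$ were algebraic, its restriction to a generic such line would be an algebraic function of $\varepsilon$. It would then have a Puiseux expansion at $\varepsilon = 0$, which is impossible. Thus the third condition fails.

By (\ref{lmexp}), the restriction of $u$ to such a line is the sum of a polynomial in $\varepsilon$, a nonzero multiple of $\varepsilon^{n+2} \log \varepsilon$, and a term of order $O(\varepsilon^{n+2})$. By Taylor's theorem it is not $C^{n+2}$ up to $\varepsilon = 0$. Since $M'$ is dense in $M$, the fourth condition fails as well.
\end{proof}

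\end{document}
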